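\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}
\newcommand{\E}{\mathbb{E}}

\title{Heterosynaptic Depression Learns Parity with the Smallest Possible Hidden Layer}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations have shown that winner-take-all networks with thousands of hidden neurons can learn $k$-bit parity by synaptic depression and a right/wrong signal. The measured learning times grow like $p^{1.8}$ or $p^{1.4}$ in the number $p=2^k$ of patterns. We introduce a stochastic heterosynaptic rule for the same network, in which depression spreads from the active output synapse to all input synapses of the hidden neuron, and we prove a convergence theorem for it. The rule learns parity, and every other symmetric function, with exactly $k+1$ hidden neurons. No smaller network of this type can compute parity. The expected number of mistakes is $O(k^3)$ for any initial weights of bounded range, any order of presentation and field noise of any fixed amplitude. For random presentation without noise the mean learning time is $O(p\log^3p)$, which is optimal for symmetric functions up to the logarithmic factor. With suitable neuron counters, the rule also tolerates a reinforcement signal that is inverted with any known probability below $1/2$.
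\end{abstract}

\section{Introduction}

How small can a network be, and how fast can it learn, if it is told only whether its answer was right and can respond only by weakening synapses? The usual test for such rules is the parity function, which cannot be computed without a hidden layer. Emmert-Streib \cite{es} proposed a stochastic rule of this kind, in which counters in the neurons control the probability of depression. With $1500$ hidden neurons and $k\le6$ input bits he measured a mean learning time $\sim p^{\beta}$, with $\beta\approx1.8$ and $p=2^k$. For a related rule with $3000$ hidden neurons, Bak and Chialvo \cite{bc} found $\beta\approx1.4$. Both results are fits to simulations in which the hidden neurons far outnumber the patterns.

In this article we keep the network, the reinforcement signal and the counters of \cite{es}, and we change the set of synapses that a depression reaches. We prove that the exponent then becomes $\beta=1$, up to logarithms, and that $\log_2p+1$ hidden neurons suffice. The exponent cannot be lowered for the class of symmetric functions, and the number of neurons cannot be lowered for parity. The number of mistakes is only polylogarithmic in $p$.

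Section \ref{overview} reviews the observations and earlier results that motivate the rule, and Section \ref{rule} defines it. Section \ref{results} contains the theorems and their proofs. We compare the rule with others in Section \ref{discussion} and conclude in Section \ref{end}.

\section{Overview of learning from mistakes in biological and artificial networks}\label{overview}

In the model of Chialvo and Bak \cite{cb,bc}, only the most strongly driven neuron of each layer fires, and the synapses that carried the signal are depressed after a wrong answer. Klemm, Bornholdt and Schuster \cite{kbs} added an error counter to every synapse, and Bosman et al.\ \cite{bosman} added Hebbian potentiation. The rule of \cite{es} needs only one counter per neuron. Since all synapses of a neuron share its counter, their update probabilities are coupled. The weight change itself is still confined to active synapses.

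The experiments of Fitzsimonds, Song and Poo \cite{fsp} suggest a stronger coupling. Depression induced at one synapse propagated backwards to synapses on the dendrites of the presynaptic neuron. It also spread laterally, but not forwards. We use only the backward spread. Other uses of heterosynaptic plasticity have been studied recently, for instance as a way to implement gradient descent \cite{ziyin}.

Rigorous results on learning parity in a hidden layer mostly concern gradient methods, and they depend on the initial weights. Nachum and Yehudayoff \cite{ny} learn all symmetric functions from a prescribed hidden layer that already makes the classes linearly separable and hardly moves during training. Abbe et al.\ \cite{abbe} prove that random $\pm1$ initial weights allow parity to be learned, whereas noisy gradient descent with the correlation loss fails from Gaussian ones. For rules that correct only the winner among several linear units, such as the online Polyceptron \cite{poly}, convergence has been observed rather than proved. The difficulty is that a correction for one pattern can undo the corrections for others.

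\section{Definition of the learning rule}\label{rule}

Suppose that a hidden neuron has produced a wrong answer. We depress its active output synapse and let this depression reach all its input synapses, active or not. Each input synapse responds in proportion to a fixed number, which we call its \emph{susceptibility}. The input weights of a neuron therefore always move in the same direction, whichever pattern caused the mistake. This makes the hidden layer monotone: depressing one neuron can only help its competitors.

\subsection{Mathematical definition}

The network has inputs $x_1,\dots,x_k\in\{0,1\}$, a bias input $x_0=1$, $H$ hidden neurons and $Q\ge2$ output neurons. The field of hidden neuron $j$ is
\[
h_j(x)=\sum_{i=0}^k w_{ji}x_i .
\]
The hidden neuron with the largest field fires. If this is $j$, output neuron $o$ has the field $v_{oj}$, and again the largest field wins. Before each competition, a noise term in $[0,\eta]$ is added to every field. Ties are broken by index.

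The target is a mapping $f:X\to\{1,\dots,Q\}$ on a set $X\subseteq\{0,1\}^k$ of $p$ patterns. The initial weights are arbitrary real numbers in an interval of length $R$. Unless stated otherwise, patterns and noise may be chosen by an adversary who knows the past.

Fix susceptibilities $s_{ji}\ge0$. One trial consists of three steps.
\begin{enumerate}
\item A pattern $x$ is presented, and neurons $j$ and $o$ fire. The reinforcement is $r=1$ if $o=f(x)$ and $r=-1$ otherwise.
\item The counters of these two neurons change by $c\to\min\{\Theta,\max\{0,c-r\}\}$.
\item If $r=-1$, then with probability $P(c_j+c_o)$ an \emph{induction} takes place. A step $\delta$ is drawn uniformly from $[0,\delta_0]$, and
\begin{equation}\label{update}
v_{oj}\to v_{oj}-\delta,\qquad w_{ji}\to w_{ji}-\delta s_{ji}\quad(i=0,\dots,k).
\end{equation}
\end{enumerate}
We assume only that $P\ge P_0>0$. The power-law update probability of \cite{es} with $\alpha<1$ is an example, and its $P_0$ does not depend on the size of the network.

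Let $u_j$ be the sum of the steps $\delta$ taken at neuron $j$ so far. If $h_j^0$ is its initial field, then
\begin{equation}\label{field}
h_j(x)=h_j^0(x)-u_j\,g_j(x),\qquad g_j(x)=\sum_{i=0}^k s_{ji}x_i\ge0 .
\end{equation}
We put $B=R+\eta+\delta_0$, and we let $G\ge k+1$ be an upper bound for all $g_j(x)$. The total number of wrong outputs in an infinite run is denoted by $M$.

\section{Analytical results}\label{results}

\subsection{Convergence}

The following condition plays the role that linear separability plays for the perceptron \cite{nov}. It does not involve the initial weights.

\begin{definition}
The mapping $f$ is \emph{separated with margin} $\gamma>0$ if there are numbers $t_j\ge1$ and labels $\ell_j\in\{1,\dots,Q\}$ with the following property. For each $x\in X$ there is a neuron $j(x)$ with $\ell_{j(x)}=f(x)$ such that
\begin{equation}\label{sep}
t_jg_j(x)\ge t_{j(x)}g_{j(x)}(x)+\gamma\qquad\text{whenever }\ell_j\ne f(x).
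\end{equation}
\end{definition}

The numbers $t_j$ and $\ell_j$ are used only in the analysis. Given such an $f$, set
\begin{equation}\label{constants}
S=2QB,\qquad T_0=\frac{3QBG}{\gamma},\qquad W=T_0\sum_jt_j+HS .
\end{equation}

We first prove a deterministic bound. With a view to corrupted reinforcement, we allow inductions with steps $\delta\le\delta_0$ in arbitrary trials, including correct ones. We keep a number $T$, initially $T_0$, and call neuron $j$ \emph{settled} if $u_j\ge Tt_j$. An induction is \emph{harmful} if it occurs at a settled neuron in a trial with correct output. After each harmful induction we increase $T$ by $Q\delta_0$.

\begin{lemma}\label{barrier}
Let $f$ be separated with margin $\gamma$. At all times,
\begin{enumerate}
\item[(i)] $u_j\le Tt_j+S$ for every $j$;
\item[(ii)] a settled neuron $j$ fires only for patterns with $f(x)=\ell_j$.
\end{enumerate}
\end{lemma}

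\begin{proof}
The output weights of one hidden neuron never differ by more than $B$. This holds initially. A weight is depressed only when it lies within $\eta$ of the largest one, so it ends within $\eta+\delta_0$ of the largest, and the largest never increases. Consequently
\[
D_j=\sum_{o\ne\ell_j}\max\{0,\;v_{oj}-v_{\ell_jj}+\eta+\delta_0\}
\]
satisfies $0\le D_j\le2(Q-1)B\le S-\delta_0$. We prove by induction on the trials that
\begin{equation}\label{inv}
u_j+D_j\le Tt_j+S\qquad\text{for all }j.
\end{equation}
This is true at the start, and it implies (i).

It also implies (ii). Let $j$ be settled, let $f(x)\ne\ell_j$, and put $j'=j(x)$. By \eqref{field}, \eqref{sep} and (i), the noisy field of $j$ minus that of $j'$ is at most
\[
(k+1)R+\eta-Tt_jg_j(x)+(Tt_{j'}+S)g_{j'}(x)\le BG+SG-T_0\gamma=(1-Q)BG<0 .
\]
So $j$ does not fire.

Now let an induction occur at $j$. It changes only $u_j$ and $D_j$, and there are three cases.
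\begin{itemize}
\item If $j$ is not settled, then afterwards $u_j\le Tt_j+\delta_0$ and $D_j\le S-\delta_0$.
\item If $j$ is settled and the output $o$ is wrong, then $o\ne\ell_j$ by (ii). Since $o$ won, $v_{oj}\ge v_{\ell_jj}-\eta$. The term of $o$ in $D_j$ is therefore at least $\delta_0$, and it decreases by exactly $\delta$. Thus $u_j+D_j$ is unchanged.
\item If the induction is harmful, then $u_j+D_j$ increases by at most $\delta+(Q-1)\delta\le Q\delta_0$. Since $t_j\ge1$, the increase of $T$ covers this.
\end{itemize}
In each case \eqref{inv} is preserved.
\end{proof}

\begin{theorem}\label{conv}
If $f$ is separated with margin $\gamma$, then $\sum_ju_j\le W$ at all times, and
\[
\E M\le\frac{2W}{P_0\delta_0}.
\]
If an adversary may invert up to $K$ reinforcement signals, the bound on $\E M$ increases by at most $K\bigl(1+2Q\sum_jt_j/P_0\bigr)$.
\end{theorem}

\begin{proof}
A harmful induction requires an inverted signal. Lemma \ref{barrier} therefore gives
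\[
\sum_ju_j\le W+KQ\delta_0\sum_jt_j .
\]
Conditionally on the past, each trial with $r=-1$ increases $\sum_ju_j$ by at least $P_0\delta_0/2$ on average. Summing over the trials bounds the expected number of trials with $r=-1$. At most $K$ mistakes have $r=1$.
\end{proof}

\subsection{XOR and $k$-dimensional parity functions}

Let $X=\{0,1\}^k$ and $|x|=x_1+\dots+x_k$. A mapping is \emph{symmetric} if $f(x)=F(|x|)$ for some $F$. Parity is the main example. We let the depression spread evenly over the $k$ input synapses, so that the neurons differ only in the susceptibility of their bias:
\begin{equation}\label{even}
s_{j1}=\dots=s_{jk}=1,\qquad s_{j0}=\rho_j\in[k,2k].
\end{equation}

The \emph{learning time} $N_*$ is the number of trials at whose start the noise-free network misclassifies at least one pattern. For $\eta=0$ a state without errors is never left, so $N_*$ is the usual time to convergence.

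\begin{theorem}\label{main}
Assume \eqref{even}, and suppose that $k+1$ of the numbers $\rho_j$ have pairwise distances at least $\Delta$, where $0<\Delta\le1$. Then for every symmetric $f$, all initial weights, every order of presentation and all noise values,
\begin{equation}\label{mistakes}
\E M\le\frac{328\,QB}{P_0\delta_0}\,\frac{Hk^2}{\Delta}.
\end{equation}
Suppose further that the patterns are drawn independently and uniformly. Then $\E N_*\le p\,\E M$ if $\eta=0$, and $\E N_*\le HQp\,\E M$ if the noise terms are independent and uniform on $[0,\eta]$.

In particular, take $H=k+1$ and $\rho_j=k+j$ for $j=0,\dots,k$, and fix $R,\eta,\delta_0,P_0$. Then parity is learned with $O(k^3)$ expected mistakes. The mean learning time is $O(p\log^3p)$ without noise and $O(p\log^4p)$ with noise.
\end{theorem}

\begin{proof}
Number the $k+1$ distinguished neurons so that $\rho_0<\dots<\rho_k$. Define
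\[
t_k=1,\qquad t_j=t_{j+1}\,\frac{\rho_{j+1}+j+\frac12}{\rho_j+j+\frac12}\quad(0\le j<k).
\]
The fraction lies between $1$ and $\rho_{j+1}/\rho_j$, so $1\le t_j\le\rho_k/\rho_j\le2$. Moreover
\[
t_j-t_{j+1}=t_{j+1}\,\frac{\rho_{j+1}-\rho_j}{\rho_j+j+\frac12}\ge\frac{\Delta}{3k}.
\]
For $|x|=n$ we have $t_jg_j(x)=L_j(n)$, where $L_j(n)=t_j(\rho_j+n)$. By construction the lines $L_j$ and $L_{j+1}$ cross at $j+\frac12$, so
\[
L_j(n)-L_{j+1}(n)=(t_j-t_{j+1})\bigl(n-j-\tfrac12\bigr).
\]
For an integer $n\in\{0,\dots,k\}$, the sequence $L_0(n),\dots,L_k(n)$ therefore decreases up to the index $n$ and increases afterwards. Each step has size at least $\Delta/(6k)$.

Give every remaining neuron $t_j=3$ and an arbitrary label. For such a neuron $L_j(n)\ge3k+n$, whereas $L_n(n)\le L_k(n)\le2k+n$. Hence \eqref{sep} holds with $j(x)=|x|$, $\ell_n=F(n)$ and $\gamma=\Delta/(6k)$. Taking $G=3k$ and using $\sum_jt_j\le3H$ in \eqref{constants}, we obtain
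\[
W\le QBH\Bigl(\frac{162k^2}{\Delta}+2\Bigr)\le\frac{164\,QBHk^2}{\Delta}.
\]
Theorem \ref{conv} now gives \eqref{mistakes}.

Finally, consider a trial counted by $N_*$. A misclassified pattern is presented with probability at least $1/p$, which causes a mistake if $\eta=0$. With noise, the two noise-free winners receive the largest noise terms of their layers with probability $1/(HQ)$, and then they still win. Summing over the trials gives both bounds on $\E N_*$.
\end{proof}

For $k=2$ this proves that XOR is learned with three hidden neurons, the case simulated in \cite{kbs,es}.

The numbers $\rho_j$ need not be tuned. Suppose that they are independent and uniform on $[k,2k]$.
\begin{itemize}
\item For $H=k+1$, two of them are closer than $\Delta$ with probability at most $\binom{k+1}{2}2\Delta/k=(k+1)\Delta$. With probability at least $1-\nu$ over their choice, the bound \eqref{mistakes} is thus $O(k^4/\nu)$.
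\item For $H=4k$, divide $[k,2k]$ into $8k$ equal cells. The probability that at most $2k$ cells are occupied is at most $\binom{8k}{2k}4^{-4k}\le(e/4)^{2k}$. Otherwise every second occupied cell supplies a neuron, we can take $\Delta=1/8$, and the bound is again $O(k^3)$.
\end{itemize}

The network also generalizes. If the patterns are drawn independently from any distribution, the expected number of trials that begin with an error probability above $\varepsilon$ is at most $\E M/\varepsilon=O(k^3/\varepsilon)$. For large $k$ this is a vanishing fraction of $p$.

We next show that the width and the exponent are optimal. Part (a) below is the bound of Hajnal, Liu and Tur\'an \cite{hlt} for nearest neighbor representations, which rests on \cite{basu}. We repeat their argument in our setting.

\begin{proposition}\label{lower}
(a) A noise-free network of Section \ref{rule} that computes $k$-bit parity has $H\ge k+1$.

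(b) Let the patterns be drawn independently and uniformly. For every learning algorithm there is a symmetric mapping with $\E N_*\ge p/2$.
\end{proposition}

\begin{proof}
(a) Perturb the biases so that all ties are resolved as before, but strictly. Give each hidden neuron the sign $+$ if its output is ``even'' and $-$ otherwise. For large $b$, the sum $\Phi(x)=\sum_j\pm e^{bh_j(x)}$ has the sign $(-1)^{|x|}$. Its terms have the form $a_j\prod_iy_{ji}^{x_i}$ with $y_{ji}>0$. The function
\[
y_{1k}\Phi(x',0)-\Phi(x',1)
\]
has the sign $(-1)^{|x'|}$ on $\{0,1\}^{k-1}$ and consists of at most $H-1$ such terms. One term is needed for $k=0$, so induction gives the claim.

(b) Compare parity with the mapping that differs from it only at $x=0$. The two runs can be coupled so that they agree until $0$ is first presented, which takes $p$ trials on average. At the start of each of these trials, the algorithm is wrong about at least one of the two mappings.
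\end{proof}

\subsection{Influence of the dendritic structure}

The even spread \eqref{even} suits symmetric mappings. The same rule learns larger classes if the spread is even only within dendritic branches. Partition the $k$ inputs into $d$ branches, in the same way for all hidden neurons. Let $z(x)$ be the vector of the numbers of active inputs on the branches, and let $Z=\{z(x):x\in X\}$ have $m\ge2$ elements. Each neuron draws $\sigma_j$ independently and uniformly from $[1,2]^{d+1}$. We set $s_{j0}=k\sigma_{j0}$, and $s_{ji}=\sigma_{ja}$ if input $i$ lies on branch $a$.

\begin{theorem}\label{branch}
Let $H\ge2m$. With probability at least $1-2^{-m}$ over the susceptibilities, every mapping $f(x)=F(z(x))$ is separated with margin $10^{-8}k^{-5}$ and with all $t_j\le40$. It is then learned from any initial weights with
\[
\E M=O\bigl(Hk^6QB/(P_0\delta_0)\bigr).
\]
\end{theorem}

The proof combines an isolation argument in the spirit of \cite{mvv} with the lemma of Knaster, Kuratowski and Mazurkiewicz (KKM) \cite{kkm}. That lemma concerns closed subsets $C_z$ of a simplex, one for each vertex $z$. If every face is covered by the sets belonging to its vertices, then all the sets have a common point.

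\begin{proof}
Write $\hat z=(k,z)$, so that $g_j(x)=\sigma_j\cdot\hat z(x)\in[k,4k]$. For $\mu\in[1,5]^Z$ put
\[
A_z(\sigma)=\mu_z\,\sigma\cdot\hat z\in[k,20k].
\]
The \emph{gap} of $\sigma$ is the difference between the two smallest of these $m$ numbers. Let $\kappa=10^{-7}k^{-5}$.

\emph{Step 1. For fixed $\mu$, the gap is below $\kappa$ with probability at most $320k^2\kappa$.}
For $z\ne z'$, the vectors $\mu_z\hat z$ and $\mu_{z'}\hat z'$ differ by at least $1/2$ in some coordinate. Indeed, if they do not in coordinate $0$, then $|\mu_z-\mu_{z'}|<1/(2k)$. In a coordinate with $z_a\ne z'_a$ they then differ by at least $\mu_z-k|\mu_z-\mu_{z'}|\ge1/2$.

Fix all coordinates of $\sigma$ except one, which we call $y$. The $A_z$ are lines in $y$ with slopes in $[0,5k]$. Their minimum $\varphi$ is concave, and with $b=8\kappa$ the function
\[
\psi(y)=2\varphi(y)-\varphi(y+b)-\varphi(y-b)
\]
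is nonnegative. A kink of $\varphi$ contributes $b^2$ times its drop in slope to $\int_{\mathbb R}\psi$, so this integral is at most $5kb^2$.

Suppose that at $y$ two lines lie within $\kappa$ of $\varphi$ and have slopes differing by at least $1/2$. Bounding $\varphi(y+b)$ by the flatter line and $\varphi(y-b)$ by the steeper one gives $\psi(y)\ge b/2-2\kappa=b/4$. Such points therefore have measure at most $20kb=160k\kappa$. A union bound over the $d+1\le2k$ coordinates completes the step.

\emph{Step 2. With probability at least $1-2^{-m}$, for every $\mu$ some neuron has gap at least $\kappa/2$.}
Choose at most $(33k/\kappa)^m$ points that approximate every $\mu$ within $\kappa/(16k)$ in each coordinate. This approximation changes each $A_z$ by at most $\kappa/4$, and each gap by at most $\kappa/2$. The probability that at one of these points all neurons have gap below $\kappa$ is at most
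\[
(33k/\kappa)^m(320k^2\kappa)^{2m}\le2^{-m}.
\]

\emph{Step 3. Each count vector obtains its own neuron.}
Assume the event of Step 2. For a probability vector $\lambda$ on $Z$, take $\mu_z=5-4\lambda_z/\max_{z'}\lambda_{z'}$. Let $C_z$ be the closed set of those $\lambda$ for which some neuron $j$ satisfies
\begin{equation}\label{prefer}
A_{z'}(\sigma_j)\ge A_z(\sigma_j)+\kappa/2\qquad\text{for all }z'\ne z .
\end{equation}
These sets cover the simplex. If $\lambda_z=0$, then $A_z\ge5k$, while $A_{z'}\le4k$ for a maximal coordinate $z'$ of $\lambda$. Thus $\lambda\in C_z$ implies $\lambda_z>0$, and the KKM lemma applies. We obtain a single $\mu$ for which every $z$ has a neuron $j_z$ satisfying \eqref{prefer}. These neurons are necessarily distinct.

\emph{Step 4. Separation.}
Put $t_j=20k/\min_zA_z(\sigma_j)$ for the neurons $j_z$, and twice this expression for the others. Then $1\le t_j\le40$. For a pattern with count vector $z$ we have $t_jg_j=t_jA_z(\sigma_j)/\mu_z$. This equals $20k/\mu_z$ for $j=j_z$. For every other $j$ it is at least
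\[
\frac{20k}{\mu_z}\Bigl(1+\frac{\kappa/2}{20k}\Bigr)\ge\frac{20k}{\mu_z}+\frac{\kappa}{10}.
\]
With $\ell_{j_z}=F(z)$ this is \eqref{sep}. Theorem \ref{conv} with $G=4k$ gives the bound on $\E M$.
\end{proof}

For a fixed number of branches, $m\le(k+1)^d$, so both the network and the number of mistakes are polylogarithmic in $2^k$. For $H=2m$ the dependence on $m$ and $Q$ is optimal. If $F$ is random, any learner must on average try at least $(Q-1)/2$ wrong outputs for each count vector.

\subsection{Influence of unreliable synapses and unreliable reinforcement}

In \cite{es} each synapse tosses its own coin, whereas in \eqref{update} all synapses of a neuron move together. The next result shows that they need to do so only on average.

\begin{proposition}\label{coins}
Let $f$ be symmetric, $Q=2$, $H=k+1$, $\rho_j=k+j$ and $\delta=\delta_0$. Suppose that at each induction $w_{ji}$ decreases by an independent random amount in $[0,2\delta_0s_{ji}]$ with mean $\delta_0s_{ji}$. Then, with probability at least $1-\nu$, the total number of inductions is $O(k^3B/\delta_0+k^7L)$, where $L=\ln(2(k+1)^2/\nu)$.
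\end{proposition}

\begin{proof}
Fix an integer $I$ and apply Hoeffding's maximal inequality \cite{hoeff} to each of the $(k+1)^2$ input synapses. With probability at least $1-\nu$, no $w_{ji}$ deviates from $w^0_{ji}-u_js_{ji}$ by more than $\delta_0s_{ji}\sqrt{2IL}$ during the first $I$ inductions at $j$. Up to an irrelevant common shift, these deviations act as additional field noise of range $6k\delta_0\sqrt{2IL}$.

Until some neuron has had $I$ inductions, Lemma \ref{barrier} thus applies with $B'=B+6k\delta_0\sqrt{2IL}$ in place of $B$. With the numbers from the proof of Theorem \ref{main} it gives $u_j\le220k^2B'$. This is less than $I\delta_0$ if $I$ is a sufficiently large constant multiple of $k^2B/\delta_0+k^6L$. Hence no neuron reaches $I$ inductions.
\end{proof}

So far the counters have mattered only through $P_0$. They become important when every reinforcement signal is inverted independently with probability $\varepsilon<1/2$. For this case we replace steps 2 and 3 of the rule. The counters start at $0$, and the counter of the active hidden neuron changes by
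\begin{equation}\label{cusum}
c_j\to\max\{0,\;c_j+\mathbf 1_{\{r=-1\}}-q\}.
\end{equation}
When $c_j$ reaches or exceeds $\Theta$, an induction with $\delta=\delta_0$ takes place and $c_j$ is reset to $0$. For $q=1/2$ the increments are those of \cite{es}, up to a factor $2$. Depression at overflow comes from \cite{kbs}, and \eqref{cusum} is Page's cumulative sum statistic \cite{page}. Noise is allowed here in the hidden layer only.

\begin{theorem}\label{flip}
Let $f$ be separated with margin $\gamma$, and put $I_0=W/\delta_0+H$. For $N\ge2$ and $0<\zeta\le1/2$, choose $q=\varepsilon+\zeta$ and $\Theta=\ln N/(4\zeta)$. The number $M_N$ of wrong outputs in the first $N$ trials satisfies
\[
\E M_N\le\frac{\zeta N+I_0(\Theta+1)+1}{1-2\varepsilon}.
\]
For parity with $k+1$ hidden neurons as in Theorem \ref{main}, and $N\ge4I_0\ln N$, the choice $\zeta=\sqrt{I_0\ln N/N}$ gives the mean error rate
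\[
\frac{\E M_N}{N}=O\Bigl(\frac1{1-2\varepsilon}\sqrt{\frac{k^3\ln N}{N}}\Bigr).
\]
\end{theorem}

\begin{proof}
Suppose that the first harmful induction occurs at neuron $j$ within the first $N$ trials. Since the previous induction at $j$, or since the start, $u_j$ and the output of $j$ have been constant. So $j$ was settled throughout this period, and by Lemma \ref{barrier}(ii) all its answers were right. It received $r=-1$ exactly when the signal was inverted.

Let $n_0$ be the last trial of this period that $j$ won while $c_j=0$. Let $\xi_n$ indicate an inversion in trial $n$. The sum of $\xi_n-q$ over the trials won by $j$ from $n_0$ on must reach $\Theta$.

Now fix $n_0$, and form this sum for whichever neuron wins trial $n_0$. The winner of a trial is determined before $\xi_n$, and Hoeffding's lemma \cite{hoeff} gives $\E e^{8\zeta(\xi_n-q)}\le1$. The exponential of $8\zeta$ times the sum is thus a nonnegative supermartingale. The sum reaches $\Theta$ with probability at most $e^{-8\zeta\Theta}=N^{-2}$. By a union bound over $n_0$, a harmful induction occurs with probability at most $1/N$.

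If none occurs, Lemma \ref{barrier} allows at most $W/\delta_0$ inductions. Each reset removes at most $\Theta+1$ from a counter, each counter ends below $\Theta$, and clipping at $0$ only increases a counter. The number $Y$ of trials with $r=-1$ therefore satisfies $Y-qN\le I_0(\Theta+1)$. Including the exceptional event,
\[
\E Y\le qN+I_0(\Theta+1)+1.
\]
On the other hand $\E Y=\varepsilon N+(1-2\varepsilon)\E M_N$, which proves the first claim. For parity, $I_0=O(k^3)$ by the proof of Theorem \ref{main}.
\end{proof}

\section{Discussion and comparison of learning rules}\label{discussion}

Table \ref{tab} compares the results for parity. In the two simulation studies the hidden layer is much larger than $p$. Theorem \ref{main} works at the other extreme, where no hidden neuron can be spared. It also differs from the results for gradient methods, because the initial hidden layer need not contain any useful representation. Both layers adapt at the same time.

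\begin{table}[ht]
\centering\small
\begin{tabular}{lllll}\hline
Work & Hidden neurons & Initial weights & Cost & Status\\\hline
Emmert-Streib \cite{es} & $1500$ & random & time $\sim p^{1.8}$ & fit, $k\le6$\\
Bak, Chialvo \cite{bc} & $3000$ & random & time $\sim p^{1.4}$ & fit, $k\le6$\\
Nachum, Yehudayoff \cite{ny} & $4k+2$ (ReLU) & prescribed & $O(k^5)$ updates & proved\\
Abbe et al.\ \cite{abbe} & order $k^2$ or more & random $\pm1$ & $\mathrm{poly}(k)$ steps & proved\\
Theorem \ref{main} & $k+1$ & arbitrary & $O(k^3)$ mistakes, & proved\\
 & & & time $O(p\log^3p)$ & \\\hline
\end{tabular}
\caption{Learning $k$-bit parity, $p=2^k$. The third and fourth rows use gradient descent and other neuron models. Reference \cite{ny} notes that sigmoidal units give a better rate than the one listed.}\label{tab}
\end{table}

The mechanism behind Lemma \ref{barrier} has relatives outside neural modeling. In ascending auctions \cite{dgs,bert}, prices rise only under excess demand and cannot pass an equilibrium price by much. Monotone iterations for max-plus inequalities \cite{agg} rest on a similar comparison. Handicapping a frequent winner also appears in competitive learning \cite{desieno}. Our setting has the further difficulty that the label of a hidden neuron is itself plastic and may change many times. The quantity $D_j$ bounds the depression that this relabeling can still cause.

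The results have limits. They concern the rule \eqref{update} and do not prove convergence of the original rule of \cite{es}. They are asymptotic and have large constants, so they do not predict faster learning at $k\le6$. We also do not claim that the power $k^3$ is optimal.

The efficiency for parity comes from the even spread, which favors symmetric mappings, although it favors none of them in particular. Independent fluctuations of the spread are covered by Proposition \ref{coins}. Systematic relative errors in the susceptibilities preserve the margin of Theorem \ref{main} only if they are of order $\Delta/k^2$ or smaller. For the parity of an unknown subset of the inputs we obtain no polylogarithmic bound. Finally, a vanishing error rate in Theorem \ref{flip} requires $q$ to be tuned to $\varepsilon$.

\section{Conclusions}\label{end}

We have proved a convergence theorem for a three-layer winner-take-all network that learns by depression alone from a binary reinforcement signal. Letting the depression spread backwards over the dendrite replaces the measured learning times $p^{1.8}$ and $p^{1.4}$ for parity by the bound $O(p\log^3p)$. It also reduces the hidden layer to the minimum of $k+1$ neurons and the number of mistakes to $O(k^3)$.

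The rule makes an assumption that can be tested experimentally: the ratios in which back-propagated depression is shared among the input synapses of a neuron should not depend on which of them were active. On the mathematical side, it remains open how far the number of mistakes can be lowered towards the linear lower bound, and whether the susceptibilities can themselves be learned by a local rule.

\end{document}
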